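# Fast and minimax rates for naive imputation in random features models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayme, Boyer, Dieuleveut and Scornet (2024) used random features to explain why replacing missing entries by zero can give good linear predictions. In high dimension, their guarantees for stochastic gradient descent (SGD) decay as $1/\sqrt n$ and require data missing completely at random (MCAR). We remove both restrictions and identify the optimal rates. Consider $n$ samples and $d$ features, each observed with probability $\rho$. For Gaussian features of latent dimension $p$, we compute the imputation bias up to an error $\rho/p$, and prove that SGD reaches the rate $p/n+p/(\rho d)+p^2/(\rho^2nd)$, up to logarithms in the last term. For bounded features with capacity exponent $\alpha$, we show that the minimax rate over *all* prediction methods is $n^{-1/(1+\alpha)}+(\rho d)^{-1}+(\rho^2nd)^{-1/2}$, up to logarithms. It is attained by a linear predictor trained in one pass on zero-imputed data. The upper bounds for bounded features extend to data missing not at random (MNAR), including self-masking.

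## 1 Introduction

The cheapest way to predict from incomplete inputs is to fill the gaps with zeros and fit a linear model. Ayme et al. (2023) showed that, under MCAR, this amounts to adding a ridge penalty, whose effect is small when the inputs are numerous and correlated. Ayme et al. (2024) made the role of the dimension explicit by generating the $d$ inputs as random features of a latent variable.

For $d\ge p$, and with scale parameters set to one, their Theorems 2.4 and 3.3 bound the excess risk of averaged SGD by

$$\frac{p}{\rho d}+\frac{p}{\rho^2(1-\rho)\sqrt n}\quad\text{(Gaussian features)},\qquad \frac{1}{\rho d}+\frac{1}{\rho^2(1-\rho)\sqrt n}\quad\text{(bounded features)}.\tag{1}$$

The obstacle to faster rates is that masking turns a low-rank covariance into a full-rank one. They leave two questions open: can fast rates be obtained in high dimension, and can any rate be obtained beyond MCAR? We answer both positively. We also show that, in the worst case, no treatment of missing values improves on zero imputation by more than logarithmic factors.

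**Related work - missing covariates.** For principal component regression with a well-conditioned design of rank $p$, Agarwal et al. (2019) bound the training error by $p/(\rho^4(n\wedge d))$, up to logarithms and a factor depending on the regression vector. Their test bound has an additional $1/\sqrt n$ term. Agarwal et al. (2020) give out-of-sample guarantees, again under low-rank conditions, and Bing et al. (2021) study latent factor regression with complete data. Risebrow and Berrett (2026) derive minimax rates for parameter estimation with a well-conditioned covariance. Genans and Scornet (2026) debias SGD when test inputs are complete. Here test inputs are incomplete, and the general results need neither low rank nor a spectral gap. The threshold $\rho\approx1/\sqrt{nd}$ that we meet is known in subspace estimation (Cai et al., 2021).

**Related work - SGD and random features.** With complete data, fast rates are known for kernel methods (Caponnetto and De Vito, 2007; Dieuleveut and Bach, 2016) and random features (Rudi and Rosasco, 2017; Carratino et al., 2018; Nguyen and Mücke, 2023). We borrow the bias-variance decomposition and covariance recursions of Bach and Moulines (2013), Jain et al. (2018) and Zou et al. (2021), and the view of the SGD risk as a convolution equation (Paquette et al., 2021). The classical step-size condition, of order $1/\mathbb E\|\tilde X\|^2$, is too restrictive for small $\rho$. We replace it by a finite-horizon condition.

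**Related work - self-distillation.** Refitting a model on its own predictions is known to act as a spectral filter (Mobahi et al., 2020; Lecoiu et al., 2026). Wu et al. (2026) study this effect with fresh covariates at each round. We use the same device to remove the label noise that SGD fits along the directions created by masking.

**Contributions.**

- For Gaussian features, we locate the imputation bias between two consecutive-but-one values of an explicit function of $d$ (Theorem 2.1). This closes the gap around $d=p$ in Theorem 2.3 of Ayme et al. (2024).
- We prove a $1/n$ learning rate for SGD in high dimension (Theorem 2.2), and a lower bound for all linear predictors on imputed data (Proposition 2.3).
- For bounded features, we bound the risk of SGD by kernel bias and variance terms plus explicit terms in $\rho$ and $d$ (Theorem 3.1).
- Our main result determines the minimax rate over all methods, up to logarithms, for every $n$, $d$ and $\rho$. Zero imputation attains it (Theorems 3.2 and 3.3).
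- We derive rates under MNAR mechanisms (Section 4).

**Notations.** The symbol $\lesssim$ hides universal constants, $\preceq$ is the Loewner order, and $\|v\|_A^2=v^\top Av$. For a positive operator $A$ with eigenvalues $\lambda_i$, we set

$$\mathcal N_1(A,\lambda)=\sum_i\frac{\lambda_i}{\lambda_i+\lambda},\qquad \mathcal N_2(A,\lambda)=\sum_i\min\Big(1,\frac{\lambda_i^2}{\lambda^2}\Big)\le2\,\mathcal N_1(A,\lambda).$$

## 2 Imputation achieves fast rates with Gaussian features

### 2.1 Setting

An input $X\in\mathbb R^d$ is seen through a mask $P\in\{0,1\}^d$, and $\tilde X=P\odot X$ is its zero-imputed version. The features depend on random weights $W_1,\dots,W_d$, which are shared by all samples and are not observed. Given the weights, the $n$ training samples and the test sample are i.i.d. We write

$$R_{\rm imp}(\theta)=\mathbb E\big[(Y-\tilde X^\top\theta)^2\mid W_1,\dots,W_d\big],\qquad R^\star_{\rm imp}(d)=\min_\theta R_{\rm imp}(\theta).$$

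We start with the finite-dimensional model of Ayme et al. (2024).

**Assumption 1 (Gaussian features, MCAR).** We have $X_j=Z^\top W_j$ and $Y=Z^\top\beta^\star+\epsilon$. The variables $Z\sim\mathcal N(0,I_p)$, $\epsilon\sim\mathcal N(0,\sigma^2)$, $W_j\sim\mathcal U(\mathbb S^{p-1})$ and $P_j\sim\mathcal B(\rho)$ are independent.

We denote by $\mathbf W\in\mathbb R^{d\times p}$ the matrix with rows $W_j$.

### 2.2 Theoretical analysis of the bias

For $\rho\in(0,1)$ and $t\ge0$, let $\Psi(t)$ be the positive root of

$$\rho\Psi^2+\Big(1-2\rho+\frac{\rho t}{p}\Big)\Psi-(1-\rho)=0.\tag{2}$$

**Theorem 2.1.** *Under Assumption 1, for all $d,p\ge1$ and $\rho\in(0,1)$,*

$$\Psi(d+1)\,\|\beta^\star\|^2\le\mathbb E R^\star_{\rm imp}(d)-\sigma^2\le\Psi(d-1)\,\|\beta^\star\|^2.$$

*In particular, $\big|\mathbb ER^\star_{\rm imp}(d)-\sigma^2-\Psi(d)\|\beta^\star\|^2\big|\le\rho\|\beta^\star\|^2/p$.*

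The function $\Psi$ is a rescaled Marchenko–Pastur transform, so the limit as $d,p\to\infty$ is classical. The content of the theorem is the finite-size enclosure. Take $d=p=100$, $\rho=0.8$ and $\|\beta^\star\|=1$. Theorem 2.3 of Ayme et al. (2024) places the bias in $[0.2,1]$, whereas Theorem 2.1 gives $0.39\pm0.01$. For very small $d$, their upper bound remains the finer one.

### 2.3 Learning from imputed data at a fast rate

**SGD estimator.** Given $m$ samples and $\lambda>0$, start from $\theta_0=0$ and compute

$$\theta_t=\theta_{t-1}+\frac{\gamma}{\rho^2d}\big(Y_t-\tilde X_t^\top\theta_{t-1}\big)\tilde X_t,\qquad\gamma=\frac1{m\lambda}.\tag{3}$$

The output $\bar\theta$ is the average of the iterates $\theta_t$ with $m/2<t\le m$. This is the recursion of Ayme et al. (2024), with a different step and averaging window. Unless stated otherwise, $m=n$.

**Theorem 2.2.** *Let $\delta=p/n+p^2/(\rho^2nd)$ and $\ell=\log(1/\delta)$. There is a universal $c_0>0$ such that the following holds under Assumption 1, if $\rho d\ge1$, $\delta\le c_0$ and $\lambda=1/(2p\ell)$. On the event $\mathbf W^\top\mathbf W\succeq\frac d{2p}I$,*

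$$\mathbb E[R_{\rm imp}(\bar\theta)\mid\mathbf W]-R^\star_{\rm imp}(d)\lesssim(\sigma^2+\|\beta^\star\|^2)\Big(\frac pn+\frac{\ell^2p^2}{\rho^2nd}\Big).\tag{4}$$

*Moreover, without conditioning,*

$$\mathbb ER_{\rm imp}(\bar\theta)-\sigma^2\lesssim\frac{p}{\rho d}\|\beta^\star\|^2+(\sigma^2+\|\beta^\star\|^2)\Big(\frac pn+\frac{\ell^2p^2}{\rho^2nd}\Big).\tag{5}$$

The event in (4) has probability at least $1-2e^{-cd}$ when $d\ge Cp$, for universal $c,C>0$. Compared with (1), the learning error decays as $1/n$ and no longer diverges as $\rho\to1$. Each of the three terms in (5) is needed.

**Proposition 2.3.** *Under Assumption 1 with $\rho<1$, let $\hat\theta$ be any function of the observed training data. For every $\beta^\star$,*

$$\mathbb ER_{\rm imp}(\hat\theta)-\sigma^2\ge\frac{\|\beta^\star\|^2}2\min\Big\{1,\ (1-\rho)\max\Big(\frac p{\rho d},\frac{p^2}{\rho^2nd}\Big)\Big\}.$$

*Moreover, for $b>0$, $\ \sup_{\|\beta^\star\|\le b}\mathbb ER_{\rm imp}(\hat\theta)-\sigma^2\ge\frac14\min(b^2,\sigma^2p/n)$.*

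When $\sigma\asymp b$ and $\rho$ is bounded away from one, (5) is therefore optimal among linear predictors on imputed data, except for the factor $\ell^2$ in one term. For fixed $\rho\in(0,1)$ this factor is harmless, because $\ell^2p/n\lesssim1$. The optimal rate is then $\min(1,\,p/n+p/d)$, with no logarithm.

## 3 Minimax optimality with an infinite-dimensional latent space

### 3.1 The general framework

We now let $Z$ take values in an arbitrary space. The features may be noisy, and the mask may depend on both $Z$ and $X$.

**Assumption 2 (General features and masks).** The weights $W_j$ are i.i.d. with law $\nu$ and independent of $(Z,Y)$, and ${\rm Var}(Y\mid Z)\le\sigma^2$. Given $(Z,Y)$ and the weights, the pairs $(X_j,P_j)$ are independent, and the law of the $j$-th pair is a fixed function of $(Z,W_j)$. Finally, $|X_j|\le1$ and $\mathbb P(P_j=1\mid Z,W_j)\le\rho$.

Let $f^\star(z)=\mathbb E[Y\mid Z=z]$ and $R^\star=\mathbb E\,{\rm Var}(Y\mid Z)$. No predictor has risk below $R^\star$, even with access to $Z$. We define the *effective feature* and its kernel operator on $L^2(Z)$ by

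$$g_w(z)=\rho^{-1}\,\mathbb E[\tilde X_j\mid Z=z,W_j=w],\qquad T=\int g_w\otimes g_w\,d\nu(w).$$

Then $|g_w|\le1$ and ${\rm Tr}\,T\le1$. Let $\|f\|_g$ be the smallest $L^2(\nu)$ norm of a function $\chi$ such that $f=\int\chi(w)g_w\,d\nu(w)$. Unmarked norms of functions are $L^2$ norms.

If $X_j=\psi(Z,W_j)$ and the data are MCAR, then $g_w=\psi(\cdot,w)$. In that case $\|\cdot\|_g$ is the norm $\|\cdot\|_\nu$ of Ayme et al. (2024). Unlike them, we need no lower bound on the second moments of the features, but we bound the conditional variance of $Y$.

### 3.2 Generalization bound for a single SGD run

**Theorem 3.1.** *Under Assumption 2, suppose that $\rho d\ge1$, $B=\|f^\star\|_g<\infty$ and $\lambda\ge576\big(\frac1n+\frac1{\rho\sqrt{nd}}\big)$. Then*

$$\mathbb ER_{\rm imp}(\bar\theta)-R^\star\lesssim\|e^{-T/(4\lambda)}f^\star\|^2+\frac{\sigma^2\mathcal N_2(T,\lambda)+B^2}n+\frac{B^2}{\rho d}+\frac{\sigma^2+\lambda B^2}{\rho^2nd\,\lambda^2}.$$

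The first two terms depend only on the kernel. The last two account for the masks and for the finite number of features.

To illustrate, let $\sigma\le1$, $\rho^2nd\ge1$ and $\mathcal N_1(T,\lambda)\le\lambda^{-\alpha}$ for all $\lambda$. Let $f^\star=T^sh$ with $\|h\|\le1$ and $s\ge1/2$. The first term is then $O(\lambda^{2s})$. Choosing $\lambda=576\big(n^{-1/(2s+\alpha)}+(\rho^2nd)^{-1/(2s+2)}\big)$ gives, up to a constant depending on $s$, the rate

$$n^{-\frac{2s}{2s+\alpha}}+\frac1{\rho d}+(\rho^2nd)^{-\frac s{s+1}}.\tag{6}$$

The case $s=1/2$, $\alpha=1$ only requires $\|f^\star\|_g\le1$. There, Young's inequality bounds (6) by a multiple of $1/(\rho d)+1/\sqrt{\rho n}$, which already improves (1). When $\alpha<1$ or $s>1/2$, and $d$ is large enough, (6) is a fast rate.

### 3.3 The minimax rate

The term $\sigma^2/(\rho^2nd\lambda^2)$ in Theorem 3.1 comes from label noise fitted along many directions of small variance. It can be removed without leaving the class of linear predictors.

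**Distilled SGD.** Let $n\ge2$, $k=\lceil\log_2n\rceil$ and $m=\lfloor n/k\rfloor$. Form $k$ disjoint blocks of $m$ samples.

1. Run (3) on the first block, and call the output $\theta^{(1)}$.
2. For $i=2,\dots,k$, run (3) from zero on block $i$, with each label $Y_t$ replaced by $\tilde X_t^\top\theta^{(i-1)}$. Call the output $\theta^{(i)}$.

The estimator is $\hat\theta=\theta^{(k)}$. It takes one pass, $O(nd)$ operations and $O(d)$ memory.

**Theorem 3.2.** *Under Assumption 2, suppose that $\rho d\ge1$ and $\lambda\ge10^4\big(\frac{k^2}n+\frac1{\rho d}+\frac k{\rho\sqrt{nd}}\big)$. Then*

$$\mathbb ER_{\rm imp}(\hat\theta)-R^\star\lesssim\log(ek)\,\inf_f\big\{\|f-f^\star\|^2+\lambda\|f\|_g^2\big\}+\sigma^2\,\frac{k\,\mathcal N_1(T,\lambda)+1}n.$$

Up to logarithms, this is the usual bound for kernel ridge regression with access to $Z$. Missing data only restrict how small $\lambda$ can be. The next theorem shows that the resulting rate cannot be improved.

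For $\alpha\in(0,1]$, let $\mathcal C_\alpha(\rho)$ be the class of models that satisfy Assumption 2 with $\sigma\le1$, $\|f^\star\|_g\le1$ and $\mathcal N_1(T,\lambda)\le\lambda^{-\alpha}$ for all $\lambda>0$. The last condition is automatic for $\alpha=1$. Set

$$\mathfrak r_\alpha=\min\Big\{1,\ n^{-\frac1{1+\alpha}}+\frac1{\rho d}+\frac1{\rho\sqrt{nd}}\Big\}.$$

**Theorem 3.3.** *For all $n\ge2$, $d\ge1$ and $\rho,\alpha\in(0,1]$,*

$$\mathfrak r_\alpha\ \lesssim\ \inf_{\hat f}\sup_{\mathcal C_\alpha(\rho)}\Big\{\mathbb E\big(Y-\hat f(\tilde X,P)\big)^2-R^\star\Big\}\ \lesssim\ (\log n)^3\,\mathfrak r_\alpha,$$

*where $\hat f$ ranges over all predictors built from $(\tilde X_i,P_i,Y_i)_{i\le n}$.*

*The upper bound is attained by distilled SGD, or by the zero predictor when $\mathfrak r_\alpha=1$. The lower bound holds for MCAR masks with observation probability $\rho$. For $\alpha=1$, it also holds for noiseless features $X_j=\psi(Z,W_j)$ with $1/2\le\psi^2\le1$.*

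The last sentence places the lower bound inside the setting of Theorem 3.3 of Ayme et al. (2024). The optimal replacement for the second bound in (1) is thus $n^{-1/2}+(\rho d)^{-1}+(\rho^2nd)^{-1/2}$, up to logarithms.

The infimum includes pattern-by-pattern predictors and methods based on any other imputation. Missing data leave the classical rate $n^{-1/(1+\alpha)}$ unchanged, up to logarithms, as soon as $\rho d\ge n^{1/(1+\alpha)}$ and $\rho^2d\ge n^{(1-\alpha)/(1+\alpha)}$.

## 4 Rates beyond the MCAR assumption

Theorems 3.1 and 3.2 already allow MNAR masks, and the algorithms do not model the mechanism. It remains to relate $\|\cdot\|_g$ and $T$ to complete-data quantities.

Consider first masks driven by the latent variable, as in Section 4 of Ayme et al. (2024). The weights are pairs $(W_j,W_j')$ with independent components. We have $X_j=\psi(Z,W_j)$ with $|\psi|\le1$, and $X_j$ is observed with probability $\phi(Z,W_j')\le\rho$. Let $\|\cdot\|_\nu$ and $T_\psi$ be the norm and operator associated with $\psi$, and let $h(z)=\mathbb E\,\phi(z,W')/\rho$.

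**Proposition 4.1.** *In this setting, $\|hf\|_g\le\|f\|_\nu$ for all $f$. If $W'$ takes at most $J$ values, then $\mathcal N_1(T,\lambda)\le J\,\mathcal N_1(T_\psi,\lambda)$.*

Hence Theorem 3.2 gives explicit rates whenever $\|f^\star/h\|_\nu<\infty$, and the capacity exponent is preserved when there are finitely many types of mask.

**Example 4.2 (Logistic masks).** Let $\phi(z,w')=1/(1+e^{w_0'+z^\top w_1'})$, where $(W_0',W_1')$ has a symmetric law. With $\rho=1$ we get $h\equiv1/2$, so $\|f^\star\|_g\le2\|f^\star\|_\nu$. Up to logarithms, distilled SGD has excess risk at most of order $(\sigma^2+\|f^\star\|_\nu^2)(n^{-1/2}+d^{-1})$.

Assumption 2 also covers *self-masking*, where an entry's own value determines its chance of being observed. The independence of $W_j$ and $W_j'$ above rules this out.

**Corollary 4.3 (Self-masking).** *Let $p\ge2$, let $Z$ be uniform on $\sqrt p\,\mathbb S^{p-1}$, let $W_j$ be uniform on $\mathbb S^{p-1}$, and let $f^\star(z)=z^\top\beta^\star$. Under Assumption 2, let $X_j=\psi_0(Z^\top W_j)$ be observed with probability $\phi(X_j)\le\rho$. Suppose that*

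$$c_1=\rho^{-1}\,\mathbb E\big[\phi(X_1)\,X_1\,Z^\top W_1\big]\ne0.$$

*If $n\ge3$, $\rho d\ge1$, and $\lambda=c_1^2/(2p\log n)$ satisfies the condition of Theorem 3.1, then*

$$\mathbb ER_{\rm imp}(\bar\theta)-R^\star\lesssim\frac{\sigma^2+\|\beta^\star\|^2}{c_1^4}\Big(\frac{p+\log^2n}n+\frac p{\rho d}+\frac{p^2\log^2n}{\rho^2nd}\Big).$$

We have $c_1>0$ whenever $\psi_0$ is odd and strictly increasing and $\phi$ is positive. Plain SGD on zero-imputed data then has a fast rate, although the mechanism is unknown.

## 5 Conclusion

In random features models, zero imputation is compatible with fast rates, and it is minimax optimal up to logarithms over the classes $\mathcal C_\alpha(\rho)$. Some limitations remain. We do not know whether the logarithms are necessary, and $\lambda$ is tuned using the parameters of the class. For $\alpha<1$, our lower bound uses noisy features. Finally, the proofs require the masks to be independent across coordinates given the latent variable and the weights, which excludes general blockwise patterns.

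## A Preliminary results

### A.1 Notations

In the analysis of SGD, $\mathbb E$ is conditional on the weights and $\mathbb E_W$ integrates over them. We work under Assumption 1 or 2, with $\rho d\ge1$. Set

$$x=\frac{\tilde X}{\rho\sqrt d},\qquad\mu=\frac1{\rho d}\le1,\qquad q=d\mu^2=\frac1{\rho^2d}.$$

After multiplying $\theta$ by $\rho\sqrt d$, recursion (3) with labels $y_t$ becomes $\theta_t=\theta_{t-1}+\gamma(y_t-x_t^\top\theta_{t-1})x_t$. Let $\epsilon=Y-f^\star(Z)$. The excess risk is $\mathcal E(\theta)=\mathbb E(f^\star(Z)-x^\top\theta)^2$. It is minimized by $\theta^\star=H^\dagger\mathbb E[f^\star(Z)x]$, where $H=\mathbb E\,xx^\top$.

Write $x=a+\zeta$ with $a=\mathbb E[x\mid Z]$. Given $Z$, the coordinates of $\zeta$ are independent and centered. Let $S={\rm diag}(S_j)$ be their conditional covariance. Then $H=G+D$, where $G=\mathbb E\,aa^\top$ and $D=\mathbb ES$. In both models,

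$${\rm Tr}\,G\le1,\qquad D\preceq\mu I,\qquad H_{jj}\le\mu,\qquad\|H\|\le2.$$

### A.2 Fourth moments of imputed inputs

For $A\succeq0$, define $K(A)=36\big(\|A\|+\mu\,{\rm Tr}A+q\max_jA_{jj}\big)$. This quantity is monotone in $A$, and

$${\rm Tr}(HA)\le K(A),\qquad K(A)\le72(b+cq)\quad\text{if }A\preceq bI\text{ and }A\preceq cH.\tag{7}$$

**Lemma A.1.** *Let $r=cf^\star(Z)+x^\top v$ with $c\in\mathbb R$ and $v\in\mathbb R^d$. Then $\mathbb E[r^2x^\top Ax]\le K(A)\,\mathbb Er^2$. In particular, $\mathbb E[(x^\top Ax)xx^\top]\preceq K(A)H$.*

*Proof.* Write $r=e+\zeta^\top v$ with $e=\mathbb E[r\mid Z]$, so that $\mathbb E[r^2\mid Z]=e^2+v^\top Sv$. By conditional independence,

$$\mathbb E[(\zeta^\top v)^2\zeta^\top A\zeta\mid Z]\le(v^\top Sv){\rm Tr}(AS)+2v^\top SASv+\sum_jv_j^2A_{jj}\mathbb E[\zeta_j^4\mid Z].$$

We have $v^\top SASv\le(v^\top Sv){\rm Tr}(AS)$. Using also $r^2\le2e^2+2(\zeta^\top v)^2$ and $x^\top Ax\le2\|A\|\|a\|^2+2\zeta^\top A\zeta$, we obtain

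$$\mathbb E[r^2x^\top Ax\mid Z]\le\mathbb E[r^2\mid Z]\big(2\|A\|\|a\|^2+12\,{\rm Tr}(AS)\big)+4\sum_jv_j^2A_{jj}\mathbb E[\zeta_j^4\mid Z].$$

Under Assumption 2, we have $\|a\|\le1$, $S_j\le\mu$ and $\zeta_j^2\le4q$, and the claim follows.

Under Assumption 1, we have $\|a\|^2=d^{-1}\sum_jX_j^2$, $S_j=(1-\rho)\mu X_j^2$ and $\zeta_j^2\le qX_j^2$. Both $e^2$ and $v_j^2S_j$ are squares of linear forms in $Z$. Any such form $u$ satisfies $\mathbb E[u^2X_j^2]\le3\,\mathbb Eu^2$. This gives the claim with the constant $6\|A\|+36\mu{\rm Tr}A+12q\max_jA_{jj}$. ∎

### A.3 One run of SGD

Consider a run on $m$ samples. Let $\eta=q/(m\lambda^2)$, and assume that

$$\omega:=\gamma+\eta\le1/288.$$

Let $\mathcal I$ be the set of integers in $(m/2,m]$, and let $F(h)=1-|\mathcal I|^{-1}\sum_{t\in\mathcal I}(1-\gamma h)^t$. For $h\in[0,2]$,

$$0\le F(h)\le h/\lambda,\qquad0\le1-F(h)\le e^{-h/(2\lambda)}.\tag{8}$$

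We write $F$ for $F(H)$, and $H\vee\lambda$, $H\wedge\lambda$ for the spectral maximum and minimum. Define

$$M=H(H\vee\lambda)^{-2},\qquad M_0=\gamma^2\sum_{t<m}H(I-\gamma H)^{2t}.$$

Then $M\preceq I/\lambda$ and $M\preceq H/\lambda^2$, while $M_0\preceq\gamma I$ and $M_0\preceq\gamma^2mH$. By (7),

$$K(M)\le72\,m\omega,\qquad K(M_0)\le72\,\omega\le1/2.\tag{9}$$

**Lemma A.2.**

*(a) For labels $y=cf^\star(Z)+x^\top\vartheta$ with deterministic $c$ and $\vartheta$, let $\theta_y=H^\dagger\mathbb E[yx]$ and $Q(y)=\mathbb E(y-x^\top\theta_y)^2+\|\theta_y\|^2_{H\wedge\lambda}$. Then*

$$\mathbb E\bar\theta=F\theta_y,\qquad\mathbb E\|\bar\theta-F\theta_y\|_H^2\le576\,\omega\,Q(y).$$

*(b) For labels $y=\epsilon$, we have $\mathbb E\,\bar\theta\bar\theta^\top\preceq8\sigma^2M/m$.*

*(c) Consider labels $y=x^\top\vartheta$, where $\vartheta$ is independent of the samples and $\mathbb E\,\vartheta\vartheta^\top\preceq\Gamma$ for some $\Gamma$ commuting with $H$. Then*

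$$\mathbb E(\bar\theta-F\vartheta)(\bar\theta-F\vartheta)^\top\preceq8K(\Gamma)M/m.$$

*Proof.* Let $r_s=y_s-x_s^\top\theta_{s-1}$. Let $\xi_s$ be $r_sx_s$ minus its conditional mean given $\vartheta$ and the past. The mean path is $u_t=\mathbb E[\theta_t\mid\vartheta]=(I-(I-\gamma H)^t)\theta_y$, where $\theta_y$ is $0$ in (b) and can be taken equal to $\vartheta$ in (c). With $\bar u=F\theta_y$,

$$\theta_t-u_t=\gamma\sum_{s\le t}(I-\gamma H)^{t-s}\xi_s,\qquad\bar\theta-\bar u=\sum_{s\le m}\Lambda_s\xi_s,\qquad\Lambda_s=\frac\gamma{|\mathcal I|}\sum_{t\in\mathcal I,\,t\ge s}(I-\gamma H)^{t-s}.$$

The $\xi_s$ are martingale differences with $\mathbb E\,\xi_s\xi_s^\top\preceq\mathbb E\,r_s^2x_sx_s^\top$. Moreover $0\preceq\Lambda_s\preceq\frac2m(H\vee\lambda)^{-1}$, so that $\Lambda_sH\Lambda_s\preceq4M/m^2$.

(a) Let $V=\sum_{s\le m}\mathbb Er_s^2$. We have

$$\mathbb Er_{t+1}^2=\mathbb E(y-x^\top\theta_y)^2+\|(I-\gamma H)^t\theta_y\|_H^2+\mathbb E\|\theta_t-u_t\|_H^2.$$

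Sum over $0\le t<m$, and use $\sum_{t<m}h(1-\gamma h)^{2t}\le m(h\wedge\lambda)$. Lemma A.1 and (9) give

$$V\le mQ(y)+\sum_{s\le m}\mathbb E\,\xi_s^\top M_0\xi_s\le mQ(y)+V/2.$$

Hence $V\le2mQ(y)$, and $\mathbb E\|\bar\theta-\bar u\|_H^2\le4K(M)V/m^2\le576\,\omega Q(y)$.

(b) and (c). In case (b), set $\vartheta=0$, $\Gamma=0$ and $\kappa=\sigma^2$. In case (c), set $\kappa=K(\Gamma)$. We show by induction that $\mathbb E\,\xi_s\xi_s^\top\preceq2\kappa H$. If this holds for all $s\le t$, then

$$\mathbb E(\theta_t-\vartheta)(\theta_t-\vartheta)^\top\preceq\Gamma+2\kappa M_0.$$

Recall that $\mathbb E[\epsilon\mid Z,x]=0$ and $\mathbb E[\epsilon^2\mid Z,x]\le\sigma^2$. By Lemma A.1,

$$\mathbb E\,\xi_{t+1}\xi_{t+1}^\top\preceq\big(\kappa+2\kappa K(M_0)\big)H\preceq2\kappa H.$$

The second moment of $\bar\theta-\bar u$ is thus at most $2\kappa\sum_s\Lambda_sH\Lambda_s\preceq8\kappa M/m$. ∎

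The output of SGD is linear in the labels. For the true labels, we can therefore write $\bar\theta=\bar\theta^f+\bar\theta^\epsilon$, where the two parts use the labels $f^\star(Z)$ and $\epsilon$. The second part is centered given all the $(Z_t,x_t)$. Put $Q=Q(f^\star)$. Since ${\rm Tr}(HM)=\mathcal N_2(H,\lambda)$, Lemma A.2 gives

$$\mathbb E\,\mathcal E(\bar\theta)\le\mathcal E(F\theta^\star)+576\,\omega Q+\frac{8\sigma^2}m\mathcal N_2(H,\lambda).\tag{10}$$

Finally, $\mathcal E(v)=\mathcal E(\theta^\star)+\|v-\theta^\star\|_H^2$ implies that

$$Q\le\|f^\star\|^2,\qquad Q\le2\,\mathcal E(v)+2\lambda\|v\|^2\quad\text{for all }v\in\mathbb R^d.\tag{11}$$

### A.4 Estimating a sign

The lower bounds use the following standard facts. Let $\varsigma$ be a uniform sign, let $O$ be an observation, and let ${\rm MI}$ denote mutual information. By Pinsker's inequality, $\mathbb E\big[\mathbb E[\varsigma\mid O]^2\big]\le2\,{\rm MI}(\varsigma;O)$. Hence every estimator satisfies

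$$\mathbb E(\hat\varsigma-\varsigma)^2\ge1-2\,{\rm MI}(\varsigma;O).\tag{12}$$

Mutual information is subadditive over observations that are independent given $\varsigma$. A $\pm1$ observation with mean $b\varsigma$ contributes at most $b^2$. An observation with law $\mathcal N(b\varsigma,\sigma^2)$ contributes at most $b^2/(2\sigma^2)$. These facts also apply conditionally on side information independent of $\varsigma$.

## B Proofs of Section 2

In B.1 and B.3, $\theta$ is not rescaled and $\kappa=(1-\rho)/\rho$. Conditioning on $Z$ gives the ridge identity of Ayme et al. (2023):

$$R_{\rm imp}(\theta)-\sigma^2=\|\beta^\star-\rho\mathbf W^\top\theta\|^2+\rho(1-\rho)\|\theta\|^2.\tag{13}$$

The minimum of the right-hand side is $\kappa\,\beta^{\star\top}(\mathbf W^\top\mathbf W+\kappa)^{-1}\beta^\star$, for any matrix $\mathbf W$.

### B.1 Proof of Theorem 2.1

We use two standard tools, leave-one-out and Gaussian integration by parts (Pastur and Shcherbina, 2011). Let $m_d=p^{-1}\mathbb E\,{\rm Tr}(\mathbf W^\top\mathbf W+\kappa)^{-1}$. By rotation invariance, $\mathbb ER^\star_{\rm imp}(d)-\sigma^2=\kappa m_d\|\beta^\star\|^2$. By (2), $\Psi(t)/\kappa$ is the only positive root of

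$$\pi_t(u)=\kappa u^2+(\kappa+t/p-1)u-1.$$

**Lower bound.** Take $d+1$ weights. Let $\Omega=(\sum_{j\le d+1}W_jW_j^\top+\kappa)^{-1}$, and let $\Omega_j$ be the same matrix with $W_j$ left out. The variable $b_j=W_j^\top\Omega_jW_j$ has mean $m_d$. The Sherman–Morrison formula gives

$$p=\kappa\,{\rm Tr}\,\Omega+\sum_jW_j^\top\Omega W_j=\kappa\,{\rm Tr}\,\Omega+\sum_j\frac{b_j}{1+b_j}.$$

By concavity and $m_{d+1}\le m_d$, we get $1\le\kappa m_d+\frac{d+1}p\frac{m_d}{1+m_d}$. This is the inequality $\pi_{d+1}(m_d)\ge0$.

**Upper bound.** Let $\mathbf V$ have i.i.d. rows $V_j\sim\mathcal N(0,I/p)$, and set $W_j=V_j/\|V_j\|$. Then $\mathbb E[\mathbf V^\top\mathbf V\mid\mathbf W]=\mathbf W^\top\mathbf W$. Let now $\Omega=(\mathbf V^\top\mathbf V+\kappa)^{-1}$ and $u={\rm Tr}\,\Omega/p$. Convexity of the trace of the inverse gives $m_d\le\mathbb Eu$.

Gaussian integration by parts yields

$$p\,\mathbb E\,V_j^\top\Omega V_j=\mathbb E\big[{\rm Tr}\,\Omega-({\rm Tr}\,\Omega)\,V_j^\top\Omega V_j-V_j^\top\Omega^2V_j\big].$$

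Sum over $j$, using $\sum_jV_j^\top\Omega V_j=p(1-\kappa u)$ and $\sum_jV_j^\top\Omega^2V_j\le pu$. This gives

$$p(1-\kappa\,\mathbb Eu)\ge(d-1-p)\,\mathbb Eu+p\kappa\,\mathbb Eu^2.$$

Since $\mathbb Eu^2\ge(\mathbb Eu)^2$, we obtain $\pi_{d-1}(\mathbb Eu)\le0$.

**Width.** Equation (2) gives $\Psi\le1$. Differentiating it gives $|\Psi'|=\frac\rho p\cdot\frac{\Psi^2}{\rho\Psi^2+1-\rho}\le\frac\rho p$. ∎

### B.2 Proof of Theorem 2.2

Here $\gamma=2p\ell/n$ and $\eta=4\ell^2p^2/(\rho^2nd)$. Hence $\omega\le(2\ell+4\ell^2)\delta\le1/288$ and $\ell\ge1$ when $c_0$ is small enough. We have $H=\mathbf W\mathbf W^\top/d+(1-\rho)\mu I$. At most $p$ of its eigenvalues exceed $\mu$, so for every $\mathbf W$,

$$\mathcal N_2(H,\lambda)/n\le p/n+\eta.$$

Suppose that $\mathbf W^\top\mathbf W\succeq\frac d{2p}I$. The vector $\theta^\star=H^\dagger\mathbf W\beta^\star/\sqrt d$ belongs to the range of $\mathbf W$. This subspace is invariant under $H$, whose eigenvalues on it are at least $1/(2p)$. By (8),

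$$\mathcal E(F\theta^\star)-\mathcal E(\theta^\star)=\|(I-F)\theta^\star\|_H^2\le e^{-1/(2p\lambda)}\|\beta^\star\|^2=\delta\|\beta^\star\|^2.$$

Take $v=\sqrt d\,\mathbf W(\mathbf W^\top\mathbf W)^{-1}\beta^\star$. Then $a^\top v=f^\star(Z)$, $\|v\|^2\le2p\|\beta^\star\|^2$ and $\mathcal E(v)\le\mu\|v\|^2$. By (11), $Q\le\min\{1,4p(\mu+\lambda)\}\|\beta^\star\|^2$. Since $\gamma\lambda=1/n$ and $\gamma p\mu\le\eta$, it follows that $\omega Q\lesssim(p/n+\eta)\|\beta^\star\|^2$. Inequality (10) now proves (4).

On the same event, $\mathcal E(\theta^\star)\le\mathcal E(v)\le2p\mu\|\beta^\star\|^2$. On its complement, (10) and (11) still give

$$\mathbb E\,\mathcal E(\bar\theta)\le3\|\beta^\star\|^2+8\sigma^2(p/n+\eta).$$

The rows of $\sqrt p\,\mathbf W$ are independent, centered, isotropic and sub-Gaussian with a universal constant. By Vershynin (2018, Theorems 3.4.6 and 4.6.1), its smallest singular value is at least $\sqrt d-C'(\sqrt p+t)$ with probability at least $1-2e^{-t^2}$, for a universal $C'$. The complement therefore has probability at most $2e^{-cd}$ when $d\ge Cp$. In all cases this probability is $\lesssim p/d$, which proves (5). ∎

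### B.3 Proof of Proposition 2.3

Reveal the training variables $Z_i$ to the estimator. Let $\Pi_j$ be the orthogonal projection onto ${\rm Span}(Z_i:P_{ij}=1)$. The reflection $W_j\mapsto2\Pi_jW_j-W_j$ preserves both the joint law and the data. The conditional mean of $W_j$ given the data is therefore $\hat W_j=\Pi_jW_j$. Let $\hat{\mathbf W}$ have rows $\hat W_j$. By rotation invariance,

$$\mathbb E\,\hat W_j\hat W_j^\top=\frac{\mathbb E\,\Pi_j}p\preceq\frac{\min(p,\rho n)}{p^2}I.$$

Apply Jensen's inequality to (13) conditionally on the data, minimize over $\theta$, and use the operator convexity of the inverse. This yields

$$\mathbb ER_{\rm imp}(\hat\theta)-\sigma^2\ge\kappa\,\mathbb E\,\beta^{\star\top}(\hat{\mathbf W}^\top\hat{\mathbf W}+\kappa)^{-1}\beta^\star\ge\frac{\|\beta^\star\|^2}{1+d\min(p,\rho n)/(\kappa p^2)}.$$

The first claim follows from $1/(1+1/u)\ge\min(1,u)/2$.

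For the second, draw the coordinates of $\beta^\star$ as independent signs multiplied by $\sqrt\tau$, where $\tau=\min(b^2/p,\sigma^2/(2n))$. Reveal $\mathbf W$ as well. Given the other signs, the information on each sign is at most $n\tau/(2\sigma^2)\le1/4$. By (12) and (13), the average excess risk is at least $\mathbb E\|\beta^\star-\rho\mathbf W^\top\hat\theta\|^2\ge p\tau/2$. ∎

## C Proofs of Section 3

### C.1 Preliminaries

We use the sampling argument from the proof of Theorem 3.2 in Ayme et al. (2024). Let $f=\int\chi(w)g_w\,d\nu(w)$ and $v^\chi=(\chi(W_j)/\sqrt d)_{j\le d}$. Given $Z$, and averaging over the weights, $x^\top v^\chi$ is the mean of the $d$ i.i.d. variables $\chi(W_j)\tilde X_j/\rho$. Each has expectation $f(Z)$ and second moment at most $\|\chi\|^2/\rho$. Hence

$$\mathbb E_W\|v^\chi\|^2=\|\chi\|^2,\qquad\mathbb E_W\mathbb E\big(f(Z)-x^\top v^\chi\big)^2\le\mu\|\chi\|^2.\tag{14}$$

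Combining this with (11) gives

$$\mathbb E_WQ\le2\inf_f\big\{\|f-f^\star\|^2+(\mu+\lambda)\|f\|_g^2\big\}.\tag{15}$$

We also note that $G$ has the same nonzero eigenvalues as $T_d=d^{-1}\sum_jg_{W_j}\otimes g_{W_j}$. This operator satisfies $\mathbb E_WT_d=T$ and $\mathbb E_W\|T_d-T\|_{\rm HS}^2\le1/d\le q$.

### C.2 Proof of Theorem 3.1

The condition on $\lambda$ ensures that $\omega\le1/288$. We bound the three terms of (10) with $m=n$.

**First step (middle term).** By (15), $\omega\,\mathbb E_WQ\lesssim(\mu+1/n+\eta\lambda)B^2$.

**Second step (effective dimension).** By the Eckart–Young theorem,

$$\mathcal N_2(A,\lambda)=\min_L\big\{{\rm rank}\,L+\|A-L\|_{\rm HS}^2/\lambda^2\big\}.$$

Hence $\mathcal N_2(A',\lambda)\le2\mathcal N_2(A,\lambda)+2\|A-A'\|_{\rm HS}^2/\lambda^2$. Apply this to the pair $(H,G)$, for which $\|D\|_{\rm HS}^2\le q$, and then to the pair $(T_d,T)$. We obtain

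$$\mathbb E_W\mathcal N_2(H,\lambda)\le4\mathcal N_2(T,\lambda)+6q/\lambda^2.$$

**Third step (bias).** We compare the mean path $u_t$ with gradient descent for the kernel. Define the operators $U\theta=x^\top\theta$, from $\mathbb R^d$ to $L^2(Z,x)$, and $\mathcal J\chi=\int\chi(w)g_w\,d\nu(w)$. Then $H=U^*U$ and $T=\mathcal J\mathcal J^*$. Write $f^\star=\mathcal J\chi$ with $\|\chi\|=B$, and set

$$h_t=\gamma\sum_{s<t}(I-\gamma T)^sf^\star,\qquad\chi_t=\mathcal J^*h_t=\big(I-(I-\gamma\mathcal J^*\mathcal J)^t\big)\chi.$$

Then $\|\chi_t\|\le B$, $\mathcal J\chi_t=Th_t$ and $f^\star-Th_t=(I-\gamma T)^tf^\star$. Let $v_t=U^*h_t$, which equals $v^{\chi_t}$. By (14), the error $e_t=Th_t-Uv_t$ satisfies $\mathbb E_W\|e_t\|^2\le\mu B^2$.

We have $u_{t+1}=u_t+\gamma U^*(f^\star-Uu_t)$ and $v_{t+1}=v_t+\gamma U^*(f^\star-Th_t)$. Therefore $\Delta_t=U(u_t-v_t)$ satisfies

$$\Delta_0=0,\qquad\Delta_{t+1}=(I-\gamma UU^*)\Delta_t+\gamma UU^*e_t.$$

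On an eigenspace of $UU^*$ with eigenvalue $h$, the sequence $\Delta$ is thus a delayed convolution of $e$ with $(\gamma h(1-\gamma h)^i)_{i\ge0}$. This kernel has $\ell^1$ norm at most one. By Young's convolution inequality, for every $t_0$,

$$\sum_{t\le t_0}\|\Delta_t\|^2\le\sum_{t\le t_0}\|e_t\|^2.$$

Take $t_0=\lfloor n/2\rfloor+1$. Since $\mathcal E$ is convex and $\mathcal E(u_t)$ is nonincreasing, we have $\mathcal E(F\theta^\star)\le\mathcal E(u_t)$ for all $t\le t_0$. Moreover,

$$f^\star-Uu_t=(I-\gamma T)^tf^\star+e_t-\Delta_t.$$

Average the squared norm over the integers $t\in[t_0/2,t_0]$. There are at least $(t_0+1)/2$ of them, and all exceed $n/4$. This gives

$$\mathbb E_W\mathcal E(F\theta^\star)\le3\|e^{-T/(4\lambda)}f^\star\|^2+9\mu B^2.$$

Inserting the three bounds into (10) completes the proof. ∎

### C.3 Proof of Theorem 3.2

Since $m\ge n/(2k)$, the condition on $\lambda$ gives

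$$576\,\omega\le\frac1{4k},\qquad\mu\le\frac\lambda4.$$

For $i\ge2$, the run on block $i$ maps $\theta^{(i-1)}$ to $\Phi_i\theta^{(i-1)}$, where the random matrix $\Phi_i$ depends only on that block. By Lemma A.2(a), $\mathbb E\,\Phi_i=F$, and for every fixed $\vartheta$,

$$\mathbb E\|(\Phi_i-F)\vartheta\|_H^2\le k^{-1}\|\vartheta\|_{H\wedge\lambda}^2,\qquad\mathbb E\|\Phi_i\vartheta\|_H^2\le(1+1/k)\|\vartheta\|_H^2.$$

Let $\Phi_{>i}=\Phi_k\cdots\Phi_{i+1}$, with $\Phi_{>k}=I$. For every $\vartheta$ independent of blocks $i+1,\dots,k$, iterating gives

$$\mathbb E\|\Phi_{>i}\vartheta\|_H^2\le e\,\mathbb E\|\vartheta\|_H^2.\tag{16}$$

As in (10), with $\bar\theta^f$ and $\bar\theta^\epsilon$ computed on the first block,

$$\mathbb E\,\mathcal E(\hat\theta)=\mathbb E\,\mathcal E(\Phi_{>1}\bar\theta^f)+\mathbb E\|\Phi_{>1}\bar\theta^\epsilon\|_H^2.$$

**First step (signal).** We have the telescoping identity

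$$\Phi_{>1}\bar\theta^f-F^k\theta^\star=\Phi_{>1}(\bar\theta^f-F\theta^\star)+\sum_{i=2}^k\Phi_{>i}(\Phi_i-F)F^{i-1}\theta^\star.$$

The $i$-th of these $k$ terms is centered given blocks $i+1,\dots,k$, and the later terms depend only on those blocks. The terms are therefore centered and orthogonal. By Lemma A.2(a) and (16), each has expected squared $H$-norm at most $eQ/k$.

Next, (8) gives

$$h\big(1-F(h)^k\big)^2\le h\min\big(1,ke^{-h/(2\lambda)}\big)\le2\log(ek)\,(h\wedge\lambda).$$

For the last inequality, distinguish $h\le2\lambda\log(ek)$ from larger $h$, where $he^{-h/(2\lambda)}$ is decreasing. It follows that $\mathcal E(F^k\theta^\star)\le2\log(ek)\,Q$, and so

$$\mathbb E\,\mathcal E(\Phi_{>1}\bar\theta^f)\le\big(2\log(ek)+e\big)Q.\tag{17}$$

**Second step (label noise).** Let $\Pi$ be the spectral projection of $H$ onto eigenvalues larger than $\lambda/2$, and let $\Pi^\perp=I-\Pi$. We follow the noise that stays in the range of $\Pi^\perp$ separately from the noise that leaves it. Define

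$$b_1=\Pi^\perp\bar\theta^\epsilon,\quad l_1=\Pi\bar\theta^\epsilon,\qquad b_i=\Pi^\perp\Phi_ib_{i-1},\quad l_i=\Pi\Phi_ib_{i-1}\quad(i\ge2).$$

Then $\Phi_{>1}\bar\theta^\epsilon=b_k+\sum_{i\le k}\Phi_{>i}l_i$. With $\tau_i=2^{1-i}\cdot8\sigma^2/m$, we claim that

$$\mathbb E\,b_ib_i^\top\preceq\tau_i\Pi^\perp M,\qquad\mathbb E\,l_il_i^\top\preceq\tau_i\Pi M.\tag{18}$$

For $i=1$, this follows from Lemma A.2(b). Assume (18) at step $i$, and apply Lemma A.2(c) with $\Gamma=\tau_i\Pi^\perp M$. By (9), $8K(\Gamma)/m\le576\,\omega\tau_i\le\tau_i/4$. By (8), $F^2\Pi^\perp\preceq\Pi^\perp/4$. Therefore

$$\mathbb E(\Phi_{i+1}b_i)(\Phi_{i+1}b_i)^\top\preceq F\Gamma F+\frac{\tau_i}4M\preceq\frac{\tau_i}4\Pi^\perp M+\frac{\tau_i}4M.$$

Multiplying on both sides by $\Pi^\perp$, or by $\Pi$, proves (18) at step $i+1$.

Since $HM\preceq I$, (18) gives $\mathbb E\|l_i\|_H^2\le\tau_i\,{\rm rank}\,\Pi$. By (7), (9) and $2^k\ge n$, it also gives $\mathbb E\|b_k\|_H^2\le\tau_kK(M)\le\sigma^2/n$. The sequence $\sqrt{\tau_i}$ is geometric, so Minkowski's inequality and (16) yield

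$$\mathbb E\|\Phi_{>1}\bar\theta^\epsilon\|_H^2\lesssim\sigma^2\Big(\frac{{\rm rank}\,\Pi}m+\frac1n\Big).\tag{19}$$

**Third step (conclusion).** Since $H\preceq G+\frac\lambda4I$, the rank of $\Pi$ is at most the number of eigenvalues of $G$ above $\lambda/4$. This number is at most $5\mathcal N_1(T_d,\lambda)$. The map $A\mapsto\mathcal N_1(A,\lambda)$ is concave, so $\mathbb E_W{\rm rank}\,\Pi\le5\mathcal N_1(T,\lambda)$. Combining (15), (17) and (19) proves the theorem. ∎

### C.4 Proof of Theorem 3.3

**Upper bound.** If $\mathfrak r_\alpha=1$, the zero predictor has excess risk $\|f^\star\|^2\le1$. Otherwise $\rho d\ge1$, and we apply Theorem 3.2 with

$$\lambda=10^4\Big((k/n)^{\frac1{1+\alpha}}+\frac{k^2}n+\frac1{\rho d}+\frac k{\rho\sqrt{nd}}\Big).$$

Then $k\lambda^{-\alpha}/n\le\lambda$ and $\lambda\lesssim k^2\mathfrak r_\alpha$. The excess risk is thus $\lesssim k^2\log(ek)\,\mathfrak r_\alpha\lesssim(\log n)^3\mathfrak r_\alpha$.

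For the lower bound, we use two constructions, both with MCAR masks of parameter $\rho$.

**Lower bound: the terms involving $d$.** Set

$$\tau=\min\Big\{1,\ \max\Big(\frac1{4\rho d},\frac1{3\rho\sqrt{nd}}\Big)\Big\}.$$

Let $Z$ and the $W_j$ be uniform signs. Let $X_j\in\{\pm1\}$ have conditional mean $\sqrt\tau ZW_j$, and let $Y=\sqrt\tau Z$. The operator $T$ has a single nonzero eigenvalue $\tau$, so $\mathcal N_1(T,\lambda)\le\min(1,1/\lambda)\le\lambda^{-\alpha}$. The choice $\chi(w)=w$ shows that $\|f^\star\|_g\le1$. The model therefore belongs to $\mathcal C_\alpha(\rho)$, and $R^\star=0$.

Let $O$ be the training data, which determine the $Z_i$. Given $O$, the $W_j$ are independent, with means $\hat W_j$. On average, column $j$ contains $\rho n$ observed signs $Z_iX_{ij}$, each with mean $\sqrt\tau W_j$. By A.4,

$$\mathbb E\hat W_j^2\le\min(1,2\rho n\tau).$$

Given $O$ and the test variable $Z$, the test entries are independent signs with means $\sqrt\tau Z\hat W_j$. Each is observed with probability $\rho$. Hence

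$${\rm MI}\big(Z;(\tilde X,P)\mid O\big)\le\rho d\,\tau\min(1,2\rho n\tau)\le1/4.$$

By (12), every predictor has excess risk at least $\tau/2$.

For $\alpha=1$, the feature noise can be moved into the latent variable and the weights. Replace $Z$ by $(Z,\iota)$, with $\iota$ uniform on $\{1,\dots,N\}$ and $N=(n+1)^2$. Replace $W$ by $(W,U_1,\dots,U_N)$, with independent $U_i$ uniform on $[-1,1]$. Set

$$\psi={\rm sign}\big(\sqrt\tau ZW-U_\iota\big).$$

The same $\chi$ represents $f^\star$, so this noiseless model belongs to $\mathcal C_1(\rho)$. With probability at least $1/2$, the indices $\iota$ of the $n+1$ samples are distinct. Conditionally on this event, the observations and the test label have the same joint law as before. The excess risk is therefore at least $\tau/4$.

**Lower bound: the term in $n$.** This is the classical hypercube construction. Let $\tau=(8n)^{-1/(1+\alpha)}$ and $J=\lfloor\tau^{-\alpha}\rfloor$, so that $J\ge\tau^{-\alpha}/2$. Let $Z$ be uniform on $\{1,\dots,J\}$, let $W_j$ be uniform on $\{\pm1\}^J$, and set $X_j=\sqrt{J\tau}\,W_j(Z)$. We have $J\tau\le1$, and also $J\tau\ge1/2$ when $\alpha=1$. Here $T=\tau I$, so

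$$\mathcal N_1(T,\lambda)\le J\min(1,\tau/\lambda)\le\lambda^{-\alpha}.$$

Let $Y\in\{\pm1\}$ have conditional mean $f^\star(Z)=\sqrt\tau\,\varsigma_Z$, where $\varsigma_1,\dots,\varsigma_J$ are independent uniform signs. For each choice of signs, $\|f^\star\|_g=1$. Even if all latent variables are revealed, the information on each sign is at most $n\tau/J\le2n\tau^{1+\alpha}=1/4$. By (12), the excess risk averaged over the signs is at least $\tau/2\ge n^{-1/(1+\alpha)}/16$.

The larger of the two lower bounds is $\gtrsim\mathfrak r_\alpha$. ∎

## D Proofs of Section 4

### D.1 Proof of Proposition 4.1

The effective feature is the product $g_{(w,w')}=\phi(\cdot,w')\psi(\cdot,w)/\rho$, a structure already used by Ayme et al. (2024). If $\chi(w)$ represents $f$ with respect to $\psi$, then $(w,w')\mapsto\chi(w)$ represents $hf$ with respect to $g$. This proves the first claim.

For the second, write $T=\sum_{i\le J}\mathbb P(W'=w_i')\,L_iT_\psi L_i$, where $L_i$ is multiplication by $\phi(\cdot,w_i')/\rho$. Since $\|L_i\|\le1$, the ordered eigenvalues of each summand are at most those of $T_\psi$. It remains to note that $\mathcal N_1$ is subadditive:

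$${\rm Tr}\big[(A+A')(A+A'+\lambda)^{-1}\big]\le{\rm Tr}\big[A(A+\lambda)^{-1}\big]+{\rm Tr}\big[A'(A'+\lambda)^{-1}\big].$$

∎

### D.2 Proof of Corollary 4.3

Here $g_w(z)=g_0(w^\top z)$, where $g_0=\phi(\psi_0)\psi_0/\rho$. Since $|g_0|\le1$, we have $|c_1|\le1$. Rotation invariance gives

$$\mathbb E_Z[g_0(w^\top Z)Z]=c_1w,\qquad\mathbb E_W[g_0(W^\top z)W]=c_1z/p.$$

Thus $Tf^\star=(c_1^2/p)f^\star$, and $B^2=p\|\beta^\star\|^2/c_1^2$. The bias term of Theorem 3.1 equals $\|\beta^\star\|^2/n$.

By the Funk–Hecke formula, $T$ is scalar on each space of spherical harmonics. The spaces of degree $0$ and $1$ have total dimension $p+1$. Every other space has dimension at least $(p+2)(p-1)/2\ge p^2/2$. Since ${\rm Tr}\,T\le1$, the remaining eigenvalues are at most $2/p^2$, and their sum is at most one. Therefore

$$\mathcal N_2(T,\lambda)\le p+1+\frac2{p^2\lambda^2}=p+1+\frac{8\log^2n}{c_1^4}.$$

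Inserting these bounds into Theorem 3.1, together with $\lambda B^2\le\|\beta^\star\|^2$, gives the result. ∎
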